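\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\one{\mathbf 1}\def\C{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cU{\mathcal U}
\def\oF{\overline F}\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{The maximum of log-correlated Gaussian fields\\ with singular directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to a tight error, the maximum of any Gaussian field whose covariance is within a constant of a positive combination of kernels $-\log|L(x-y)|$, where $L$ ranges over finitely many linear maps. These kernels are stationary and scale invariant, but in general they have no underlying tree. Bramson's coefficient $3/2$ is replaced by an exponent $\kappa$, defined through a persistence problem for Brownian motions indexed by a partial order. We show that $\kappa=3/2$ exactly under a stability condition, that $\kappa$ jumps to $2$ when one of the stability inequalities becomes an equality, and that $\kappa$ takes infinitely many values. For $\star$-scale invariant fields that do not split into simpler ones, we prove that the centered maximum converges to a randomly shifted Gumbel law.
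\end{abstract}

\section{Introduction}

Bramson \cite{Br78,Br83} found that the centering of the maximum of branching Brownian motion contains a logarithmic term with coefficient $3/2$, and proved that the centered maximum converges. The same behavior was later established for branching random walks \cite{Aid}, for the planar Gaussian free field \cite{BZ,BDZ} and for $\star$-scale invariant fields \cite{Mad}. Ding, Roy and Zeitouni \cite{DRZ} gave it a general form. If a Gaussian field on a box of side $N$ in $\Z^d$ has covariance $\log N-\log_+|u-v|+O(1)$, then its maximum is
\[
\sqrt{2d}\,\log N-\frac{3/2}{\sqrt{2d}}\,\log\log N
\]
up to a tight error (see also \cite{Aco}). If the covariances converge at both ends of the range of scales, the error converges to a randomly shifted Gumbel variable. The extension to random environments in \cite{SZ} has the same centering. Other corrections are known for time-inhomogeneous or multitype branching processes and for fields modelled on them \cite{FZ,KS,MM,BM,Xie}.

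The kernel $-\log|x-y|$ has two features. It is invariant under translations and, up to a constant, under dilations. It is also ultrametric up to a bounded error, and all the proofs above use the resulting tree structure. We ask how much of the universal behavior follows from the symmetries alone. For a large class of kernels with these symmetries, we find that the coefficient $3/2$ can fail and determine what replaces it. The Gumbel limit turns out to be more robust.

Here is the class. A \emph{datum} on $\R^d$ is a finite family $(L_a,w_a)_{a\in A}$ of nonzero linear maps $L_a:\R^d\to\R^{d_a}$ and weights $w_a>0$, with $\bigcap_a\ker L_a=\{0\}$. For real $N\ge3$ let $V_N=[0,N)^d\cap\Z^d$. We consider centered Gaussian fields $\{\varphi_v:v\in V_N\}$ with the following property, and write $M_N=\max_v\varphi_v$.
\begin{itemize}
\item[(B)] \textbf{(Logarithmic singularities along subspaces)} For all $u,v\in V_N$,
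\[
\Big|\Cov(\varphi_u,\varphi_v)-\sum_{a\in A}w_a\big(\log N-\log_+|L_a(u-v)|\big)\Big|\le\alpha .
\]
\end{itemize}
The covariance of \cite{DRZ} is the case of a single map, the identity.

For $S\subseteq A$ put $w(S)=\sum_{a\in S}w_a$, and let $r(S)$ be the codimension of $\bigcap_{a\in S}\ker L_a$. The datum is \emph{semistable} if
\[
w(S)/w(A)\le r(S)/d\qquad\text{for all }S\subseteq A .
\]
A set for which equality holds is \emph{critical}; the sets $\emptyset$ and $A$ are trivially so. A semistable datum is \emph{stable} if it has no nontrivial critical set, and \emph{connected} if no nontrivial critical set has a critical complement.

To a connected datum we attach an exponent. Let $(B^a)_{a\in A}$ be independent Brownian motions with variance rates $w_a$, and set
\[
F(t)=\sum_aB^a(t_a),\qquad
\C=\big\{t\in\R^A:\{a:t_a>s\}\text{ is critical for all }s\big\},\qquad \C_T=\C\cap[0,T]^A .
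\]
By Lemma \ref{lem-flat}, there is $\theta>0$ such that
\[
\P\big(\max_{\C_T}F\le1\big)\asymp T^{-\theta},\qquad T\ge1 .
\]
Define $\theta^*$ in the same way with $-\C$ in place of $\C$, and put
\begin{equation}\label{eq-kappa}
\kappa=\theta+\theta^*+\tfrac12 .
\end{equation}

Every datum breaks into connected \emph{factors}. Since $r$ is submodular, there is a largest set $S_1$ maximizing $w(S)/r(S)$. Let $E=\bigcap_{a\in S_1}\ker L_a$. The maps indexed by $S_1$ form a semistable datum on $\R^d/E$. If it is not connected, then $r(S)+r(S_1\setminus S)=r(S_1)$ for some nontrivial $S$, so it is a direct sum of two semistable data with the same ratio of weight to dimension. Continuing in this way, we write it as a direct sum of connected data. If $S_1\ne A$, the remaining maps restrict to a datum on $E$, all of whose ratios are strictly smaller, and we repeat the procedure there. Let the $j$th factor obtained have dimension $q_j$, total weight $W_j$ and exponent $\kappa_j$. Set $\beta_j=\sqrt{2q_j/W_j}$ and
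\begin{equation}\label{eq-mN}
m_N=\sum_j\Big(\sqrt{2q_jW_j}\,\log N-\frac{\kappa_j}{\beta_j}\log\log N\Big).
\end{equation}

\begin{theorem}\label{thm-tight}
For every datum and every $\alpha$ there is a constant $C$ such that, for all $N\geq 3$, every field satisfying Assumption (B) has $\E|M_N-m_N|\le C$.
\end{theorem}

The next theorem identifies the range of validity of Bramson's coefficient.

\begin{theorem}\label{thm-values}
\begin{itemize}
\item[(a)] A stable datum has $\kappa=3/2$. Every other connected datum has $\kappa\ge2$.
\item[(b)] If a semistable datum has exactly one nontrivial critical set $S$, and $q=r(S)/d$, then
\[
\theta=\tfrac12+\tfrac1\pi\arccos\sqrt q,\qquad\theta^*=\tfrac12+\tfrac1\pi\arcsin\sqrt q,\qquad\kappa=2 .
\]
\item[(c)] For every $\eps>0$ there is a connected datum with $2<\kappa<2+\eps$. In particular, $\kappa$ takes infinitely many values.
\end{itemize}
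\end{theorem}

Assumption (B) is too weak for convergence in law, already for a single map \cite{DRZ}. We prove convergence for the following fields. Let $\mathsf k_a:\R^{d_a}\to[0,1]$ be smooth positive definite functions supported in the unit ball, with $\mathsf k_a(0)=1$. Let $X^a$ be independent, continuous, centered Gaussian fields with
\begin{equation}\label{eq-star}
\Cov\big(X^a_s(x),X^a_{s'}(x')\big)=w_a\int_0^{s\wedge s'}\mathsf k_a\big(e^uL_a(x-x')\big)\,du ,
\end{equation}
and put $X_s=\sum_aX^a_s$. We call $\varphi_v=X_{\log N}(v/N)$ the \emph{$\star$-scale field} of the datum. It satisfies Assumption (B).

\begin{theorem}\label{thm-conv}
Consider the $\star$-scale field of a connected datum, and let $\beta=\sqrt{2d/w(A)}$. There is a positive random variable $\mathcal Z$ such that
\[
\lim_{N\to\infty}\P(M_N-\E M_N\le z)=\E\exp\big(-\mathcal Ze^{-\beta z}\big)\qquad\text{for all }z\in\R .
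\]
\end{theorem}

\begin{remark}
For data that are not connected we prove tightness only, and we do not show that $\E M_N-m_N$ converges. We have no formula for $\kappa$ when there are several nontrivial critical sets. The boundary effects allowed in \cite{DRZ} are not treated.
\end{remark}

\noindent{\bf About the proofs.}
The overlap of two points $x,x'$ is now a vector, with one coordinate $\log(1/|L_a(x-x')|)$ for each map. Accordingly, the random walk seen from a high point becomes the multi-time process $F$. At a multi-time $t$, entropy exceeds variance by an amount $D(t)\ge0$ that vanishes exactly on $\C$. So the usual barrier must be imposed on the whole cone $\C$. It binds only near $t=0$ and near $t=(\log N,\dots,\log N)$, which accounts for $\theta$ and $\theta^*$ in \eqref{eq-kappa}. The term $1/2$ is the cost of fixing the endpoint.

In general no reflection principle is available. In the Appendix we obtain the barrier estimates, and a ratio limit theorem, from positive correlations, Cameron--Martin shifts and a coupling. Distant boxes may share a projection, so they are not independent given the coarse field. We therefore use the Chen--Stein method in place of the product formula of \cite{BDZ,DRZ}.

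The scheme of barriers and modified second moments comes from \cite{Br78,Aid,BDZ}, and comparison on sublattices from \cite{BZ,DRZ}. The use of quasi-multiplicativity, separation and coupling follows Lawler's approach to intersection exponents \cite{Law,LV}. The closest nonhierarchical models we know are those of Bolthausen and Kistler \cite{BK1,BK2}. They have finitely many levels, so no barrier over a growing number of scales arises; the leading term of \eqref{eq-mN} is analogous to their free energy formula. The decomposition into factors is the principal partition of a polymatroid \cite{Fuj}, and the stability conditions are those of Brascamp--Lieb theory \cite{BCCT}.

\medskip
\noindent{\bf Two planar examples.} The new exponent already appears in the plane.

\begin{example}
Let $\psi$ on $V_N\subset\Z^2$ and $\chi$ on $[0,N)\cap\Z$ be independent, each with covariance $\log N-\log_+|u-v|+O(1)$. For instance, $\psi$ may be a normalized Gaussian free field in the bulk of a larger box. For $\varphi_v=\psi_v+\lambda\chi_{v_1}$ we get
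\[
m_N=\begin{cases}
\sqrt{1+\lambda^2}\,\big(2\log N-\frac34\log\log N\big),&0<\lambda<1,\\[2pt]
\sqrt2\,\big(2\log N-\log\log N\big),&\lambda=1,\\[2pt]
\sqrt2\,(1+\lambda)\big(\log N-\frac34\log\log N\big),&\lambda>1.
\end{cases}
\]
The leading term is continuous at $\lambda=1$. The second term jumps twice there, in the proportion $\frac32:2:3$.
\end{example}

\begin{example}
Consider the space-time field $\sum_a\sqrt{w_a}\,\chi^a(x-c_at)$, made of at least three independent one-dimensional log-correlated profiles moving at distinct speeds. It has $\kappa=3/2$ if each weight is less than the sum of the others, and $\kappa=2$ if one weight equals the sum of the others. Theorem \ref{thm-conv} covers both cases.
\end{example}

\section{The centering and tightness of the maximum}

This section proves Theorem \ref{thm-tight}. Except in Subsection \ref{sec-general} and Section \ref{sec-values}, the datum is connected and the field is its $\star$-scale field. After multiplying the field by a constant, we have $w(A)=d$, and so $\beta=\sqrt2$. We write $n=\log N$ and $\Lambda_N=V_N/N$. All the bounds of this section are trivial for bounded $N$, so we take $N$ large. For $t\in\R^A$ we write $\|t\|=\max_a|t_a|$, and $\one=(1,\dots,1)$. Constants $c,C$ may change from line to line.

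We use the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}: if two Gaussian vectors have the same mean and $\E(Y_i-Y_j)^2\le\E(Y'_i-Y'_j)^2$ for all $i,j$, then $\E\max Y\le\E\max Y'$. If also $\operatorname{Var}Y_i\le\operatorname{Var}Y'_i$, then adjoining a deterministic coordinate $\lambda$ gives
\begin{equation}\label{eq-SF}
\E(\max Y-\lambda)_+\le\E(\max Y'-\lambda)_+\qquad\text{for all }\lambda .
\end{equation}
Hence $\E g(\max Y)\le\E g(\max Y')$ for every convex nondecreasing $g$.

\subsection{The cone of critical scales}

Write $a\preceq b$ if every critical set containing $a$ contains $b$, and define
\[
D(t)=\int_\R(r-w)\big(\{a:t_a>s\}\big)\,ds .
\]
This function is nonnegative, Lipschitz and invariant under adding multiples of $\one$. Its zero set is $\C$.

\begin{lemma}\label{lem-geom}
\begin{itemize}
\item[(a)] $\C=\{t:t_a\le t_b\text{ whenever }a\preceq b\}$. If $a\preceq b$, then $t_a-t_b\le C_0D(t)$ for all $t$.
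\item[(b)] There is $\omega\in\R^A$ with $\omega\cdot\one=0$ and $\omega\cdot t\le\min t-\max t$ for all $t\in\C$.
\item[(c)] Let $t\in[0,n]^A$ and $x\in\Lambda_N$. At most $C_KN^de^{-w\cdot t-D(t)}$ points $x'\in\Lambda_N$ satisfy $|L_a(x-x')|\le Ke^{-t_a}$ for all $a$. If each $\R^{d_a}$ is tiled by congruent cubes of side between $e^{-t_a}/2$ and $e^{-t_a}$, the maps $L_a$ induce a partition of $[0,1)^d$ into at most $Ce^{w\cdot t+D(t)}$ cells.
\end{itemize}
\end{lemma}

\begin{proof}
By submodularity, critical sets are closed under unions and intersections. They are therefore exactly the sets that are upward closed for $\preceq$, which gives the description of $\C$. If $a\preceq b$ and $t_b\le s<t_a$, the level set at $s$ is not critical, so the integrand of $D$ is bounded below there. This proves (a).

For (b), take $\omega=\sum_{a\preceq b}(e_a-e_b)$. For a critical set $S$, the sum $\sum_{a\in S}\omega_a$ is minus the number of pairs $a\preceq b$ with $a\notin S$ and $b\in S$. If $S$ is nontrivial, connectedness provides such a pair. Now integrate over the level sets of $t$.

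For (c), order $A$ so that $t_a$ decreases, and greedily select $d$ independent linear forms among the coordinates of the $L_a$. The sum of the times attached to these forms is $\int_0^\infty r(\{a:t_a>s\})\,ds=w\cdot t+D(t)$. This bounds the volume of the set of $x'$, and also the number of lattice points because $t_a\le n$. Each coordinate of $L_a$ is a combination of selected forms whose times are at least $t_a$. So knowing each selected form to its own precision leaves a bounded number of possible cells.
\end{proof}

In particular, $\C$ is a convex cone, and it is preserved when one nondecreasing function is applied to all coordinates.

Let $\eta\in[1/2,1]$ and $n\in\eta\mathbb N$. Put $\C_n^\eta=\C_n\cap\eta\Z^A$ and $\rho(t)=\rho_n(t)=\min(\|t\|,\|n\one-t\|)$. For $y\geq1$ define
\begin{align*}
\cE_n(y)&=\big\{F(t)\le y+\rho(t)^{1/4}\text{ for all }t\in\C^\eta_n,\ \ F(n\one)\ge-y\big\},\\
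\Xi_n&=\max_{t\in[0,n]^A}\big[F(t)+\rho(t)^{1/4}-D(t)/4\big].
\end{align*}
The following barrier estimates are uniform in $\eta$. They are proved in the Appendix.

\begin{prop}\label{prop-barrier}
\begin{itemize}
\item[(a)] $\P(\cE_n(y))\le Cy^Cn^{-\kappa}$.
\item[(b)] For each $y$, $\lim_{h\to\infty}\limsup_{n\to\infty}n^\kappa\,\P(\cE_n(y),\,\Xi_n>h)=0$.
\item[(c)] $\P(\cE_n(3),\,F(n\one)\ge1)\ge cn^{-\kappa}$ for large $n$.
\end{itemize}
\end{prop}

To apply them, take $\eta=n/\lceil n\rceil$ and $\mu=m_N/(dn)$, so that $\mu\to\sqrt2$. Set
\[
B^a_x(s)=X^a_s(x)-\mu w_as,\qquad F_x(t)=\sum_aB^a_x(t_a).
\]
Then $F_x(n\one)=X_n(x)-m_N$. Let $\cE_x(y)$ and $\Xi_x$ be the objects above, built from $B_x$. Under the measure $d\Q_x=e^{\mu X_n(x)-\mu^2dn/2}d\P$, the process $B_x$ has the law of $B$. For an event $G$ determined by the fields $X^a_s$ with $s\le t_a$,
\begin{equation}\label{eq-tilt}
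\P(G)=e^{-\mu^2w\cdot t/2}\,\E_{\Q_x}\big[e^{-\mu F_x(t)};G\big].
\end{equation}
Since $\mu^2/2=1-\frac{\kappa\log n}{dn}+\frac{\kappa^2\log^2n}{4d^2n^2}$, we have for $t\in[0,n]^A$
\begin{equation}\label{eq-mu}
e^{-\mu^2dn/2}=(1+o(1))N^{-d}n^\kappa,\qquad e^{-\mu^2w\cdot t/2}\le e^{-w\cdot t}(1+\|t\|)^\kappa .
\end{equation}
Consequently
\begin{equation}\label{eq-first}
\P(G)\asymp_yN^{-d}n^\kappa\,\Q_x(G)\qquad\text{whenever }G\subseteq\{|F_x(n\one)|\le y\}.
\end{equation}

\subsection{A barrier for all points}

Let $\cU(y)$ be the event that $F_x(t)\le y+\rho(t)^{1/4}$ for all $x\in\Lambda_N$ and $t\in\C_n^\eta$.

\begin{lemma}\label{lem-U}
For $y\ge1$, $\P(\cU(y)^c)\le Cy^Ce^{-\mu y}$.
\end{lemma}

\begin{proof}
We compare with a sum of branching random walks. For $s\in\eta\Z_+$, tile $\R^{d_a}$ by dyadic cubes with side in $(e^{-s}/2,e^{-s}]$, and call these the cubes of generation $s$. Give each cube of each positive generation an independent $N(0,w_a\eta)$ variable. Let $\tilde X^a_s(x)$ be the sum of the variables of generation at most $s$ whose cubes contain $L_ax$, and define $\tilde F_x$ from $\tilde X$ as before. For $t\in\C_n^\eta$, call the cells of Lemma \ref{lem-geom}(c) $t$-cells. There are at most $Ce^{w\cdot t}$ of them, and $\tilde F_x(t')$ is constant on each of them for all $t'\le t$.

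On each $t$-cell $J$, with base point $x_J$, define
\[
\zeta_t(x)=K\Big(g+\sum_ae^{t_a}\langle g^a,L_a(x-x_J)\rangle\Big),
\]
where $g\in\R$ and $g^a\in\R^{d_a}$ are standard Gaussian, drawn independently for each $(t,J)$. The variables $\xi_{t,J}=\sup_J|\zeta_t|$ have uniformly Gaussian tails.

Given $x$ and $x'$, let $s_a\le t_a$ be the last generation in which $L_ax$ and $L_ax'$ share a cube, with $s_a=0$ if there is none. By \eqref{eq-star},
\[
\E\big(X^a_{t_a}(x)-X^a_{t_a}(x')\big)^2\le C\min\big(1,e^{2s_a}|L_a(x-x')|^2\big)+2w_a(t_a-s_a).
\]
The last term is the corresponding quantity for $\tilde X^a$. So for large $K$, \eqref{eq-SF} applies to $F_x(t)$ and $\tilde F_x(t)+\zeta_t(x)$, for each fixed $t$. Put
\[
\Delta=\max_{t,J}\big[\tilde F_J(t)+\xi_{t,J}-\tfrac12\rho(t)^{1/4}\big].
\]
We obtain
\[
\P(\cU(y)^c)\le\sum_{t\in\C^\eta_n}\E\big(\Delta-y-\tfrac12\rho(t)^{1/4}+1\big)_+ .
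\]
At most $C(1+j)^{|A|}$ values of $t$ have $\rho(t)\le j$. It therefore suffices to show that $\P(\Delta>y)\le Cy^Ce^{-\mu y}$.

If $\Delta>y$, choose $t$ minimal for the coordinatewise order among those at which the bracket exceeds $y$ on some cell $J$. Then $\tilde F_J(t')\le y+\rho(t')^{1/4}$ for all $t'\in\C_n^\eta$ with $t'\le t$ and $t'\ne t$. By the analogue of \eqref{eq-tilt}, and by \eqref{eq-mu}, the contribution of a given $t$ is at most
\[
C(1+\|t\|)^\kappa e^{-\mu y-\frac\mu2\rho(t)^{1/4}}\max_J\E\big[e^{\mu\xi}\,p_t(\xi)\big],\qquad\xi=\xi_{t,J}.
\]
Here $p_t(\xi)$ is the probability that the driftless process $F$ obeys this barrier and has $F(t)\ge-\xi$.

Let $u=\|n\one-t\|$. If $u\ge n/2$, then $\|t\|\le2\rho(t)$ and we use $p_t\le1$. Otherwise $\rho(t)=u$. Put $n'=n-u-\eta$ and $G=F(t)-F(n'\one)$. The variable $G$ has variance at most $d(u+1)$ and is independent of $B$ on $[0,n']$. The event in question implies $\cE_{n'}(y+u+1+\xi+|G|)$, so Proposition \ref{prop-barrier}(a) gives $p_t(\xi)\le C(y+u+\xi)^Cn^{-\kappa}$. In both cases the contribution is at most $C(y+\rho(t))^Ce^{-\mu y-\frac\mu2\rho(t)^{1/4}}$. Summing over $t$ finishes the proof.
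\end{proof}

\subsection{Pairs of high points and the left tail}

Define the overlap vector $\tau=\tau(x,x')$ by
\[
\tau_a=\min\big\{n,\ \log_+\big(1/|L_a(x-x')|\big)\big\}.
\]
Let $\cF_k$ be generated by all the $X^a_s$ with $s\le k$, and let $\cG_x=\cE_x(y)\cap\{\Xi_x\le h\}$.

\begin{lemma}\label{lem-two}
For fixed $y$ and $h$ there is a bounded function $\delta(\ell)$, tending to $0$ as $\ell\to\infty$, such that for $\ell\ge0$ and $1\le k\le n/2$,
\[
\sum_{x,x':\,\rho(\tau)\ge\ell}\P(\cG_x\cap\cG_{x'})\le\delta(\ell),\qquad
\E\sum_{x,x':\,\|\tau\|\ge k-1}\P(\cG_x|\cF_k)\,\P(\cG_{x'}|\cF_k)\le\delta(k-1).
\]
\end{lemma}

\begin{proof}
Constants depend on $y$ and $h$. Let $t\in[0,n]^A$. Suppose that a $\sigma$-field $\mathcal H$ contains each $B^a_{x'}$ up to time $t_a$ and is independent of all the later increments of these paths. Tilting the later increments gives
\[
\P(\cE_{x'}(y)|\mathcal H)\le e^{\mu(y+F_{x'}(t))}\,e^{-w\cdot(n\one-t)}\,(1+\|n\one-t\|)^\kappa\,p ,
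\]
where $p$ is the conditional probability of $\cE_{x'}(y)$ when the later increments are driftless.

If $\|t\|\ge n/2$, then $\|n\one-t\|\le2\rho(t)$ and we use $p\le1$. Otherwise $\rho(t)=\|t\|$. Let $s$ be the first multiple of $\eta$ with $s\geq\|t\|$. The increments after time $s$ must satisfy $\cE_{n-s}(y+s+1+|F_{x'}(s\one)|)$, so $p\le C(1+\rho(t)+|F_{x'}(t)|)^Cn^{-\kappa}$.

On $\cG_{x'}$ we have $F_{x'}(t)\le h-\rho(t)^{1/4}+D(t)/4$. Also $D(t)\le C\rho(t)$ and $1\le\mu\le2$. In both cases, therefore,
\begin{equation}\label{eq-cond}
\P(\cG_{x'}|\mathcal H)\le CN^{-d}\,e^{w\cdot t+D(t)/2}\,(1+\rho(t))^Ce^{-\rho(t)^{1/4}} .
\end{equation}

The increments of $X^a(x')$ after time $\tau_a$ are independent of $X^a(x)$. So we may take $t=\tau$ and include $\cG_x$ in $\mathcal H$. By \eqref{eq-first}, $\P(\cG_x)\le CN^{-d}$. Group the points $x'$ according to the integer part of $\tau$ and apply Lemma \ref{lem-geom}(c). The first sum is then at most
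\[
C\sum_{t\in\Z^A\cap[0,n]^A:\ \rho(t)\ge\ell-1}(1+\rho(t))^Ce^{-\rho(t)^{1/4}},
\]
which is as required.

Each term of the second sum has expectation $\P(\cG_x\cap\cG'_{x'})$, where the prime refers to a copy of the field resampled after time $k$. The same argument applies with $t_a=\tau_a\wedge k$, and then $\rho(t)\ge k-1$.
\end{proof}

\begin{lemma}\label{lem-tails}
\begin{itemize}
\item[(a)] $\P(M_N\ge m_N+1)\ge c_*>0$ for large $N$.
\item[(b)] $\P(M_N<m_N-\lambda)\le Ce^{-c\lambda}$ for $\lambda\ge0$.
\item[(c)] If $\gamma>\beta$ and $0<p<\beta/\gamma$, then $Z_\gamma=\sum_{x\in\Lambda_N}e^{\gamma(X_n(x)-m_N)}$ satisfies $\sup_N\E Z_\gamma^p<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $y=3$ and $h$ large, and count the points $x$ for which $\cG_x$ holds and $F_x(n\one)\ge1$. The first moment is bounded below, by \eqref{eq-first} and Proposition \ref{prop-barrier}(b),(c). The second moment is bounded above, by Lemma \ref{lem-two}.

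(b) Let $C\le K\le\sqrt N$. Choose a line through the interior of $[0,1]^d$ whose direction lies in no $\ker L_a$. Along it we can place $cK$ boxes of side $1/K$, with lower corners in $\Lambda_N$, whose images under each $L_a$ are at mutual distance at least $1/K$. The restrictions of $X_n-X_{\log K}$ to these boxes are independent copies of the field of size $N/K$. By (a), with probability at least $1-(1-c_*)^{cK}$ one of them exceeds $m_{N/K}\ge m_N-\sqrt2\,d\log K$ at some lattice point. At that point $X_{\log K}$ is an independent $N(0,d\log K)$ variable. Hence $\P(M_N<m_N-C\log K)\le CK^{-c}$. This proves (b) for $\lambda\le cn$, and by monotonicity for $\lambda\le2m_N$. For larger $\lambda$, use $M_N\ge X_n(0)$.

(c) Split according to the event $F_x(n\one)\in(y-j-1,y-j]$, which on $\cU(y)$ implies $\cE_x(y+j+1)$. By \eqref{eq-tilt} and Proposition \ref{prop-barrier}(a),
\[
\E[Z_\gamma;\cU(y)]\le C\sum_{j\ge0}(y+j)^Ce^{(\gamma-\mu)(y-j)}\le Cy^Ce^{(\gamma-\mu)y}.
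\]
With $\cU(0)=\emptyset$, H\"older's inequality and Lemma \ref{lem-U} give
\[
\E Z_\gamma^p\le\sum_{y\ge1}\P(\cU(y-1)^c)^{1-p}\,\E[Z_\gamma;\cU(y)]^p\le C\sum_{y\ge1}y^Ce^{(p\gamma-\mu)y}.
\]
This is bounded, since $\mu\to\beta>p\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-tight}}\label{sec-general}

The datum is now arbitrary. We first show that the choice of field and of coordinates does not matter.

\begin{lemma}\label{lem-compare}
Let $R\in GL_d(\R)$. Suppose that $\varphi$ on $V_N$ satisfies (B) for $(L_aR,w_a)$, and that $\varphi'$ on $V_{N'}$ satisfies (B) for $(L_a,w_a)$. If $N'/N$ exceeds a constant depending on the datum, $R$ and $\alpha$, then $\E g(\max\varphi)\le\E g(\max\varphi')$ for all convex nondecreasing $g$.
\end{lemma}

\begin{proof}
Map $v\in V_N$ to $\iota v=\lfloor KRv\rfloor+v_0$, which lies in $V_{N'}$ for a suitable $v_0$ when $N'/N$ is large. Then $|L_a(\iota u-\iota v)|\ge K|L_aR(u-v)|-C$. For large $K$, none of the terms $\log_+|L_aR(u-v)|$ decreases under $\iota$. If $u\ne v$, some $a$ has $|L_aR(u-v)|\ge c$, and this term increases by at least $\log K-C$. For large $K$ this gain absorbs the errors in (B). The variances also increase, so \eqref{eq-SF} applies.
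\end{proof}

We claim that every field satisfying (B) has
\begin{equation}\label{eq-claim}
\E M_N\ge m_N-C,\qquad\E e^{\gamma_0(M_N-m_N)}\le C_{\gamma_0}\quad\text{for }0<\gamma_0<\min_j\beta_j .
\end{equation}
The theorem follows, because $\E|M_N-m_N|=2\E(M_N-m_N)_+-\E(M_N-m_N)$.

Since $m_{KN}=m_N+O_K(1)$, Lemma \ref{lem-compare} reduces \eqref{eq-claim} to the $\star$-scale field in coordinates of our choice. We argue by induction on the number of steps in the decomposition into factors. Take coordinates $x=(x',x'')$ with $E=\{x'=0\}$, in which $x'$ splits according to the connected summands of the first step. Then
\[
X_n(x)=X'(x')+X''(x',x''),\qquad m_N=m'+m'' .
\]
Here $X'$ is a sum of independent fields of connected data, in disjoint groups of variables, with a common value $\beta'$ of $\beta_j$. The field $X''$ is independent of $X'$. For each $x'$, $X''(x',\cdot)$ is the $\star$-scale field of the remaining datum, whose smallest $\beta_j$ is some $\beta''>\beta'$. If nothing remains, take $X''=0$ and $\beta''=\infty$.

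For the lower bound, maximize $X'$ first and then $X''(x',\cdot)$. Lemma \ref{lem-tails}(b) and the induction hypothesis give $\E M_N\ge m'+m''-C$.

For the upper bound, the covariances of $X''$ are nonnegative. So by \eqref{eq-SF} we may replace the fields $X''(x',\cdot)$ by independent copies, with maxima $M''_{x'}$. Choose $\gamma\in(\beta',\beta'')$ and put $p=\gamma_0/\gamma<1$. By Jensen's inequality given $X'$, and the induction hypothesis,
\[
\E e^{\gamma_0(M_N-m_N)}\le\E\Big(\sum_{x'}e^{\gamma(X'(x')-m')}e^{\gamma(M''_{x'}-m'')}\Big)^p\le C\,\E\Big(\sum_{x'}e^{\gamma(X'(x')-m')}\Big)^p .
\]
The last sum is a product of independent sums, one for each summand. Lemma \ref{lem-tails}(c) bounds each of them. \qed

\section{Proof of Theorem \ref{thm-conv}}

The main input is a ratio limit theorem. It says that the beginning of the conditioned path does not feel what is required at its end.

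Fix $y\ge1$. For each $n$, let $\cK$ be an event such that the pair formed by $\cK$ and the increments of $B$ after time $5n/6$ is independent of $B|_{[0,5n/6]}$. Define
\begin{align*}
\cL&=\cK\cap\big\{F(t)-F(n\one)\le y\text{ for all }t\in\C_n\text{ with }\min t\ge2n/3\big\},\\
\Omega&=\cL\cap\big\{F(t)\le y\text{ for all }t\in\C_n\text{ with }\min t\le2n/3\big\}.
\end{align*}
Put $c_n=n^\kappa\,\P(\Omega,\,F(n\one)\in[0,1])$. Since $\Omega\cap\{|F(n\one)|\le u\}\subseteq\cE_n(y+u)$, we have $c_n\le Cy^C$.

\begin{prop}\label{prop-ratio}
Assume that $\liminf_nn^\kappa\,\P(\Omega,\,|F(n\one)|\le y)>0$. Then $\liminf_nc_n>0$. For each $k$ there is a probability density $H$, with respect to the law of $B|_{[0,k]}$, such that for every $z\in[-y,y-1]$,
\[
n^\kappa\,\E\Big[e^{-\mu F(n\one)};\,\Omega,\ z<F(n\one)\le y\ \Big|\ B|_{[0,k]}\Big]-c_nH\int_z^ye^{-\sqrt2u}\,du\longrightarrow0\quad\text{in }L^1 .
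\]
\end{prop}

The proof is in the Appendix. We use it to approximate the number of high local maxima by a mixed Poisson variable.

\subsection{Reduction to local maxima}

Fix $0<\eps<c_*/4$. In what follows, $|z|\le1+1/\eps$. Using Lemma \ref{lem-U}, \eqref{eq-first} and Proposition \ref{prop-barrier}(b), we choose parameters in this order:
\begin{enumerate}
\item $y_0\ge2+1/\eps$ with $\P(\cU(y_0)^c)\le\eps$;
\item $h_0\geq0$ with $\limsup_N\sum_x\P(\cE_x(y_0),\,\Xi_x>h_0)\le\eps$;
\item $y\ge y_0+h_0$ so large that the bound $c_n\le Cy^C$ gives $c_ne^{-\sqrt2y}\le\eps$;
\item $h\ge h_0$ with $\limsup_N\sum_x\P(\cE_x(2y),\,\Xi_x>h)\le\eps$;
\item a large $k$, specified below.
\end{enumerate}
Let $\cK_x$ be the event that $x$ maximizes $X_n-X_{5n/6}$ among the points of $N^{-1}\Z^d$ within distance $e^k/N$ of $x$. Ties have probability zero, because $\mathsf k_a<1$ away from the origin. Define $\Omega_x$ from $B_x$ and $\cK_x$, and put
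\[
\cA^0_x(z)=\Omega_x\cap\{z<F_x(n\one)\le y\},\qquad\cA_x(z)=\cA_x^0(z)\cap\{\Xi_x\le h\}.
\]
Both events are contained in $\cE_x(2y)$.

\begin{lemma}\label{lem-local}
We have
\[
\P(M_N>m_N+z+\eps)-2\eps-o(1)\le\P\Big(\bigcup_{x\in\Lambda_N}\cA_x(z)\Big)\le\P(M_N>m_N+z).
\]
\end{lemma}

\begin{proof}
The second inequality is clear. Call $x\in\Lambda_N$ \emph{high} if $F_x(n\one)>z$. Outside an event of probability $2\eps+o(1)$, all the following statements hold.
\begin{itemize}
\item Every high point satisfies $\cE_x(y_0)$ and $\Xi_x\le h_0$. This follows from choices 1 and 2.
\item There are fewer than $n$ high points, and none lies within $e^k/N$ of the boundary of $[0,1]^d$. This follows from $\P(\cE_x(y_0))\le C_{y_0}N^{-d}$.
\item $X_{5n/6}$ differs by less than $\eps$ between any two points of $\Lambda_N$ at distance at most $ne^k/N$. These differences have variance at most $C_kn^2N^{-1/3}$, so a union bound suffices.
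\end{itemize}
Start from a point with $F_x(n\one)>z+\eps$. As long as possible, move to a lattice point within distance $e^k/N$ at which $X_n-X_{5n/6}$ is larger. During the first $n$ steps, the points visited are distinct high points of $\Lambda_N$. So the walk stops, at a high point $x$ satisfying $\cK_x$. At this point $F_x\le h_0$ on $\C_n$ and $F_x(n\one)\ge-y_0$. Hence $\cA_x(z)$ holds.
\end{proof}

\subsection{Poisson approximation and the limit law}

We use the following form of the Chen--Stein bound \cite[Theorem 1]{AGG}. Suppose that each event $\cA_x$ is independent of the family $\{\cA_{x'}:x'\not\sim x\}$, where $x\sim x$. Then $|\P(\bigcap\cA_x^c)-e^{-\lambda}|\le b_1+b_2$, where
\[
\lambda=\sum_x\P(\cA_x),\qquad b_1=\sum_{x\sim x'}\P(\cA_x)\P(\cA_{x'}),\qquad b_2=\sum_{x\sim x',\,x\ne x'}\P(\cA_x\cap\cA_{x'}).
\]
We apply it conditionally on $\cF_k$, with $x\sim x'$ meaning $\|\tau(x,x')\|\ge k-1$. The independence holds for large $N$, by the support assumption on $\mathsf k_a$.

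Distinct points within distance $e^k/N$ do not contribute to $b_2$, since they cannot both be local maxima. For the other pairs, $\bigcap\ker L_a=\{0\}$ gives $\min\tau\le n-k+C$, and so $\rho(\tau)\ge k-C$ if $x\sim x'$. By Lemma \ref{lem-two}, with parameters $(2y,h)$, we can fix $k$ so that $\E(b_1+b_2)\le\eps$ for large $N$. By choice 4, replacing $\lambda$ with $\lambda^0=\sum_x\P(\cA_x^0(z)|\cF_k)$ costs at most $\eps+o(1)$ in $L^1$.

The law of $(B_x,\cK_x)$ under $\Q_x$ does not depend on $x$. By Lemmas \ref{lem-tails}(a) and \ref{lem-local}, $\sum_x\P(\cA^0_x(0))\ge c_*/2-o(1)$. By \eqref{eq-first}, the assumption of Proposition \ref{prop-ratio} therefore holds under $\Q_x$. Moreover,
\[
\P(\cA_x^0(z)|\cF_k)=e^{\mu X_k(x)-\mu^2dk/2}\,e^{-\mu^2dn/2}\,\E_{\Q_x}\big[e^{-\mu F_x(n\one)};\cA^0_x(z)\,\big|\,B_x|_{[0,k]}\big].
\]
So, up to an error tending to $0$ in $L^1$,
\[
\lambda^0=c_n\int_z^ye^{-\sqrt2u}\,du\cdot N^{-d}\sum_xe^{\mu X_k(x)-\mu^2dk/2}\,H(B_x|_{[0,k]}).
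\]
The last factor converges in $L^1$ to the mean one variable
\[
Z^\eps=\int_{[0,1]^d}e^{\sqrt2X_k(x)-dk}\,H\big((X^a_s(x)-\sqrt2w_as)_{a\in A,\,s\le k}\big)\,dx .
\]
Indeed, this is clear for bounded continuous $H$, and both expressions have $L^1$ norm at most $(1+o(1))\|H\|_1$.

Put $G^\eps(z)=\E\exp(-Z^\eps e^{-\sqrt2z})$, a $1$-Lipschitz function that does not depend on $N$. Define the bounded sequence $a_N$ by $e^{\sqrt2a_N}=c_n/\sqrt2$. By choice 3, extending the integral over $u$ to infinity costs at most $\eps$. Together with Lemma \ref{lem-local}, this gives
\begin{equation}\label{eq-approx}
\limsup_{N\to\infty}\big|\P(M_N\le m_N+z)-G^\eps(z-a_N)\big|\le6\eps\qquad\text{for }|z|\le1/\eps .
\end{equation}

By Lemma \ref{lem-tails}(b) and \eqref{eq-claim}, $M_N-m_N$ has uniformly exponential tails. Let $G$ be the distribution function of any subsequential limit. By \eqref{eq-approx} and monotonicity, $G$ is uniformly within $6\eps+Ce^{-c/\eps}$ of a translate of $G^\eps$. Letting $\eps\to0$, we see that any two subsequential limits are translates of each other. By uniform integrability, $M_N-\E M_N$ converges to the translate with mean zero.

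Finally, $s\mapsto G(-\frac1{\sqrt2}\log s)$ is a pointwise limit of Laplace transforms of nonnegative variables. It tends to $1$ as $s\to0$ and to $0$ as $s\to\infty$. By the continuity theorem, it is the Laplace transform of a positive, finite random variable. \qed

\section{The values of the exponent}\label{sec-values}

We prove Theorem \ref{thm-values}. Note that $\theta$ and $\theta^*$ do not change when all the weights are multiplied by a constant. For a stable datum, $\C=\R\one$ and $F$ restricted to $\C$ is a Brownian motion. So $\theta=\theta^*=1/2$ and $\kappa=3/2$.

\begin{proof}[Proof of (b)]
Here $\C$ consists of the vectors that are constant on $S$ and on $S^c$, with the larger value on $S$. After scaling, $\theta$ is the exponent of the event that
\[
U_s=1-W_s-\sigma\max_{u\le s}W'_u\ge0\qquad\text{for all }s\le T,
\]
where $W,W'$ are independent standard Brownian motions and $\sigma=\sqrt{(1-q)/q}$. Let $R_s=\max_{u\le s}W'_u-W'_s$. The pair $(R,U)$ is a Brownian motion in a quadrant, reflected obliquely on $\{R=0\}$. As in \cite{VW}, consider
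\[
\Phi(R,U)=\operatorname{Im}(R+iU)^\nu,\qquad\nu=1+\tfrac2\pi\arctan\sigma\in(1,2).
\]
This function is harmonic, vanishes on $\{U=0\}$, and satisfies $\partial_R\Phi=\sigma\,\partial_U\Phi$ on $\{R=0\}$. By It\^o's formula and polynomial growth, $\Phi(R_s,U_s)$ stopped when $U$ hits $0$ is a martingale. Thus
\[
\E\big[\Phi(R_T,U_T);\ U\ge0\text{ on }[0,T]\big]=\sin(\nu\pi/2)>0 .
\]
In the quadrant, $cU^\nu\le\Phi\le|R+iU|^\nu$. By \eqref{eq-moment} and \eqref{eq-sep}, the left side is of order $T^{\nu/2-\theta}$. Hence $\theta=\nu/2=\frac12+\frac1\pi\arccos\sqrt q$. Passing to $-\C$ replaces $q$ by $1-q$, which gives $\theta^*$. Since $\arccos+\arcsin=\pi/2$, we get $\kappa=2$.
\end{proof}

\begin{proof}[Proof of (a) and (c)]
For every nontrivial critical set $S$, the cone $\C$ contains the two-dimensional cone just considered. Shrinking the cone can only decrease the exponent. So for any nontrivial critical sets $S$ and $S'$,
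\begin{equation}\label{eq-lowerkappa}
\kappa\ge\tfrac32+\tfrac1\pi\arccos\sqrt{r(S)/d}+\tfrac1\pi\arcsin\sqrt{r(S')/d}.
\end{equation}
Taking $S=S'$ completes the proof of (a).

For (c), let $d=2j+1$. Let $L_1,L_2,L_3$ be the projections on the first $j$, $j+1$ and $2j+1$ coordinates, with weights $j,1,j$. The nontrivial critical sets are $\{1\}$ and $\{1,2\}$, so the datum is connected and $\C=\{t_1\ge t_2\ge t_3\}$. By \eqref{eq-lowerkappa}, $\kappa>2$. By symmetry, $\theta=\theta^*$.

Rescale the variance rates to $1,1/j,1$. As $j\to\infty$, $F$ converges locally uniformly to $B^1(t_1)+B^3(t_3)$, whose exponent is $3/4$ by (b). In the notation of Lemma \ref{lem-flat}, it follows that $\liminf_jc_0>0$ and $\liminf_jp(T)\ge cT^{-3/4}$ for each $T\ge1$. The bound $c_0\,p(T)\le T^{-\theta}$ then gives $\limsup_j\theta\le\frac34+C/\log T$. Letting $T\to\infty$ shows that $\kappa\to2$.
\end{proof}

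\appendix
\section{Proofs of Propositions \ref{prop-barrier} and \ref{prop-ratio}}

We write $\|B\|_T=\max_a\sup_{s\le T}|B^a(s)|$ and
\[
\oF(T)=\max_{\C_T}F,\qquad\Gamma(T)=\max\{F(t):t\in\C_T,\ \|t\|=T\},\qquad F^{(s)}(t)=F(s\one+t)-F(s\one).
\]
With operations taken coordinatewise,
\begin{equation}\label{eq-split}
F(t)=F(t\wedge s)+F^{(s)}\big((t-s)_+\big),
\end{equation}
and both arguments on the right lie in $\C$ when $t$ does. Three tools are used repeatedly.

\smallskip
\noindent\emph{Positive correlation.} The covariances of $F$ are nonnegative. So events that impose upper bounds on $F$ are positively correlated \cite{Pitt}.

\smallskip
\noindent\emph{Anti-concentration.} Let $f$ be a path of bounded Cameron--Martin norm. Write $B=\tilde B+\xi f$, where $\xi$ is Gaussian, independent of $\tilde B$, with variance bounded below. Suppose that $\sum_af_a(t_a)\ge\ell$ on a set of multi-times, or that this sum is at most $-\ell$ on the set. Then, given $\tilde B$, the maximum of $F$ over the set is monotone in $\xi$ with slope at least $\ell$ in absolute value. So it lies in a given interval of length $\delta$ with probability at most $C\delta/\ell$.

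\smallskip
\noindent\emph{Steering.} For an interval $I$, let $\chi_I$ rise linearly from $0$ to $1$ across $I$ and be constant on either side. With $\omega$ from Lemma \ref{lem-geom}(b), put
\[
f^I_a=\sqrt{|I|}\,\big(\omega_a\chi_I-\chi_I(1-\chi_I)\big).
\]
This path has bounded Cameron--Martin norm. Since $(u-v)+v(1-v)\ge u(1-v)$ for $0\le v\le u\le1$,
\begin{equation}\label{eq-steer}
\sum_af^I_a(t_a)\le-\sqrt{|I|}\;\chi_I(\max t)\,\big(1-\chi_I(\min t)\big)\qquad\text{for }t\in\C .
\end{equation}
The sum vanishes when all the $t_a$ lie on the same side of $I$.

\subsection{One-sided estimates}

The two lemmas below use only Lemma \ref{lem-geom}(a). They therefore also hold with $-\C$, $D(-\,\cdot)$ and $\theta^*$ in place of $\C$, $D$ and $\theta$.

\begin{lemma}\label{lem-flat}
Let $p(T)=\P(\oF(T)\le1)$ and $c_0=\P(\Gamma(1)\le-1)$. Then $c_0>0$, and there is $\theta\in[\frac12,\infty)$ with $c_0\,p(T)\le T^{-\theta}\le Cp(T)$ for $T\ge1$. Moreover, for all $T,h,j>0$,
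\begin{gather}
\E\big[\|B\|_T^j;\ \oF(T)\le h\big]\le C_jT^{j/2}\,\P(\oF(T)\le h),\label{eq-moment}\\
\P\big(\oF(T)\le1,\ \Gamma(T)\le-\sqrt T\big)\ge c_0\,p(T).\label{eq-sep}
\end{gather}
\end{lemma}

\begin{proof}
With positive probability each $B^a$ stays close to $s\mapsto-2s$ on $[0,1]$, so $c_0>0$. Scaling and positive correlation give \eqref{eq-sep}. Intersect the event in \eqref{eq-sep} with the independent event that $F^{(T)}\le\sqrt T$ on $\C_{TU}$. By \eqref{eq-split},
\[
p(TU)\ge p(T+TU)\ge c_0\,p(T)\,p(U)\qquad\text{for all }T,U>0 .
\]
In particular $p(2T)\ge cp(T)$, so $p(T/\lambda)\le C\lambda^Cp(T)$ for $\lambda\ge1$.

For \eqref{eq-moment} we may take $h=1$, by scaling. Bound $\|B\|_T$ by $\sum_{i\ge0}O_i$, where $O_i$ is the oscillation of $B$ on $[2^{-i-1}T,2^{-i}T]$. By independence,
\[
\E[O_i^j;\ \oF(T)\le1]\le C_j(2^{-i}T)^{j/2}\,p(2^{-i-1}T)\le C_j\,2^{(C-j/2)i}\,T^{j/2}p(T).
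\]
Minkowski's inequality gives \eqref{eq-moment} for large $j$, and Jensen's inequality gives it for all $j$.

Now let $T,U\ge1$. If $\oF(T+TU)\le1$, then $F^{(T)}\le1-F(T\one)$ on $\C_{TU}$. With $\lambda=1+|F(T\one)|/\sqrt T$, \eqref{eq-moment} yields
\[
p(TU)\le Cp(T+TU)\le C\,\E\big[p(U/\lambda^2);\ \oF(T)\le1\big]\le Cp(T)\,p(U).
\]
Fekete's lemma, applied to $c_0p$ and to $Cp$, gives $\theta$ and both bounds. Restricting $F$ to the diagonal shows that $\theta\ge1/2$.
\end{proof}

By scaling, $\P(\oF(T)\le h)\le C(h^2/T)^\theta$, with a matching lower bound when $h^2\le T$. Next we allow a curved barrier. Define
\begin{align*}
\cE^1_T(y)&=\big\{F(t)\le y+\|t\|^{1/4}\text{ for all }t\in\C_T\cap\eta\Z^A\big\},\\
\Xi^1_T&=\max_{t\in[0,T]^A}\big[F(t)+\|t\|^{1/4}-D(t)/4\big].
\end{align*}

\begin{lemma}\label{lem-curved}
For $y,T\ge1$ we have $\P(\cE^1_T(y))\le Cy^{4\theta}T^{-\theta}$. For each $y$,
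\[
\lim_{h\to\infty}\ \sup_{T\ge1}\ T^\theta\,\P(\cE_T^1(y),\,\Xi^1_T>h)=0 .
\]
\end{lemma}

\begin{proof}
Say that $t\in[0,T]^A$ is \emph{exposed} if $F(t)\ge-\|t\|^{1/4}+D(t)/4$. Let $R$ be the largest norm of an exposed point. If $R\le s<T$, then $F^{(s)}\le-F(s\one)$ on $\C_{T-s}$. So for every event $G$ determined by $B|_{[0,s]}$,
\begin{equation}\label{eq-after}
T^\theta\,\P(G,\,R\le s)\le C\,\E\big[(s+F(s\one)^2)^\theta;G\big].
\end{equation}
This bound is trivial when $T\le2s$.

Let $s\ge y^4$ be large, and suppose that $\cE^1_T(y)$ holds and some exposed $t$ has $s<\|t\|\le2s$. Outside an event of probability $Ce^{-cs^{1/4}}$,
\begin{equation}\label{eq-modulus}
|B^a(u)-B^a(u')|\le\frac{|u-u'|}{4C_0|A|}+s^{1/4}\qquad\text{for all }a\text{ and all }u,u'\le2s .
\end{equation}
Define $t'$ by rounding $\max_{a\preceq b}t_a$ down to $\eta\Z$, for each coordinate $b$. Then $t'\in\C_T$, $s-1\le\|t'\|\le2s$, and $\|t'-t\|\le C_0D(t)+1$. On \eqref{eq-modulus} we get $F(t')\ge-Cs^{1/4}$. Thus the maximum of $F$ over the points of $\C_T\cap\eta\Z^A$ with norm in $[s-1,2s]$ lies in $[-Cs^{1/4},Cs^{1/4}]$.

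Apply anti-concentration with $f_a=\sqrt s\,\chi_{[s/2,s-1]}$, which does not affect $\cE^1_{s/2}(y)$. It shows that the event $G$ consisting of $\cE^1_{T\wedge2s}(y)$ and the existence of such a $t$ has probability at most
\[
Cs^{-1/4}\,\P(\cE^1_{s/2}(y))+Ce^{-cs^{1/4}}.
\]
Put $a(T)=T^\theta\P(\cE^1_T(y))$. Use \eqref{eq-after} at time $2s$, treating separately the event $|F(2s\one)|>\sqrt s\log s$, whose probability decays faster than any power of $s$. We obtain
\begin{equation}\label{eq-shell}
T^\theta\,\P\big(\cE^1_T(y),\ s<R\le2s\big)\le Cs^{-1/5}\big(a(s/2)+1\big).
\end{equation}
The left side vanishes for $s\ge T$. Let $s_1$ be a large constant times $y^4$. Sum \eqref{eq-shell} over $s=2^is_1$, $i\ge0$, and use \eqref{eq-after} for $R\le s_1$. This gives $a(T)\le Cs_1^\theta+\frac12\sup_{T'\le T}a(T')$. Since $a$ is locally bounded, the first claim follows.

Now \eqref{eq-shell} gives $T^\theta\P(\cE^1_T(y),\,R>s)\le C_ys^{-1/5}$. If $R\le s$ and $\Xi_T^1>h>0$, then $\Xi^1_s>h$. By \eqref{eq-after}, $T^\theta$ times the probability of this event tends to $0$ as $h\to\infty$, uniformly in $T$. Letting $s\to\infty$ proves the second claim.
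\end{proof}

\subsection{Two-sided estimates}

\begin{proof}[Proof of Proposition \ref{prop-barrier}(a),(b)]
The reversed process $\hat F(u)=F(n\one-u)-F(n\one)$ has the law of $F$. We use it with the cone $-\C$, and mark the associated objects with a hat. We have
\[
\cE_n(y)\subseteq\cE^1_{n/4}(y)\cap\hat\cE^1_{n/4}(2y)\cap\{|F(n\one)|\le y\}.
\]
The first two events depend on the first and last quarters of the increments. Given these increments, $F(n\one)$ has density at most $Cn^{-1/2}$. So Lemma \ref{lem-curved} gives (a). It also gives (b) on the event that the maximum defining $\Xi_n$ is attained at a point with $\rho(t)\le n/4$, since then $\Xi^1_{n/4}>h$ or $\hat\Xi^1_{n/4}>h-y$.

Suppose instead that $\Xi_n>0$ and that the maximum is attained at $t$ with $\rho(t)>n/4$. Outside an event of probability $Ce^{-cn^{1/4}}$, we have $\|B\|_n\le n^{2/3}$ and \eqref{eq-modulus} with $s=n$. Then $D(t)\le Cn^{2/3}$. Rounding as before produces $t'\in\C_n^\eta$ with $\rho(t')\ge n/5$ and $F(t')\ge-Cn^{1/4}$. On $\cE_n(y)$, the maximum of $F$ over $\{t\in\C_n^\eta:\rho(t)\ge n/5\}$ therefore lies in a fixed interval of length $C_yn^{1/4}$.

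Apply anti-concentration with $f^I$, where $I=[n/8,7n/8]$. By \eqref{eq-steer} we may take $\ell=c\sqrt n$. This direction affects neither $F(n\one)$ nor the increments outside $I$. So the probability of the present case is at most
\[
C_yn^{-1/4}\,\P\big(\cE^1_{n/8}(y),\ \hat\cE^1_{n/8}(2y),\ |F(n\one)|\le y\big)+Ce^{-cn^{1/4}}\le C_yn^{-\kappa-1/4}.\qedhere
\]
\end{proof}

The matching lower bound comes from gluing the two ends. This is where connectedness is essential.

\begin{lemma}\label{lem-glue}
Let $\cL$ be as in Proposition \ref{prop-ratio}, with $\P(\cL)\ge c_1n^{-\theta^*}$. Let $n$ be large, $0\le s\le n/6$, $1\le h\le\sqrt{n/6}$ and $|u|\le\sqrt n$. With probability at least $c(y,c_1)\,h^{2\theta}n^{-\kappa}$, the event $\cL$ holds, $F(n\one)-F(s\one)\in(u,u+1]$, and
\[
F(t)-F(s\one)\le h\qquad\text{for all }t\in\C_n\text{ with }s\le\min t\le2n/3 .
\]
\end{lemma}

\begin{proof}
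Let $G$ be the event that $\cL$ holds, $F(n\one)-F(s\one)\in(u,u+1]$, $F^{(s)}\le h$ on $\C_{n/3-s}$, and $B$ oscillates by at most $K\sqrt n$ on $[s,n]$. For large $K$ we have $\P(G)\ge ch^{2\theta}n^{-\kappa}$. To see this, consider the three time intervals separately.

On $[s,n/3]$, Lemma \ref{lem-flat} gives probability $c(h^2/n)^\theta$ to the barrier together with an oscillation of order $\sqrt n$. On $[2n/3,n]$, the event $\cL$ is contained in a reversed flat barrier event of comparable probability. So \eqref{eq-moment} bounds the oscillation on at least half of $\cL$. Given these two pieces, the middle third must produce a total increment in a unit interval at distance $O(\sqrt n)$ from the origin, with oscillation $O(\sqrt n)$. This has probability at least $cn^{-1/2}$.

Now add $\lambda f^I$ to $B$, with $I=[n/6,5n/6]$. This leaves $\cK$, $F(s\one)$ and $F(n\one)$ unchanged, and does not increase $F$ on $\C$. In particular it preserves $\cL$. By \eqref{eq-steer}, it lowers $F(t)$ by at least $c\lambda\sqrt n$ when $\max t\ge n/3$ and $\min t\le2n/3$. So for a large constant $\lambda$ it maps $G$ into the event of the lemma. Integration by parts shows that the Cameron--Martin density of the shift is bounded below on $G$.
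\end{proof}

Proposition \ref{prop-barrier}(c) is the case in which $\cK$ is the sure event, $s=0$ and $y=h=u=1$.

\subsection{Proof of Proposition \ref{prop-ratio}}

Constants may depend on $y$ and on the lower limit in the assumption. Splitting time into thirds gives $\P(\Omega,\,|F(n\one)|\le y)\le Cn^{-\theta-1/2}\,\P(\cL)$. So $\P(\cL)\ge c_1n^{-\theta^*}$ for large $n$, and Lemma \ref{lem-glue} gives $\liminf c_n>0$.

\smallskip
\noindent\emph{Step 1: the endpoint is asymptotically uniform.} Fix a bounded interval $J$ and $b\in\R$. Add $b\,\chi_{[n/3,2n/3]}$ to one coordinate of $B$. This adds $b$ to $F(n\one)$. It affects neither $\cL$ nor the values $F(t)$ with $\|t\|\le n/3$. The other constraints in $\Omega$ concern points with $\rho(t)\ge n/3$. By Proposition \ref{prop-barrier}(b), on $\Omega\cap\{F(n\one)\in J\}$ they hold with a margin $|b|$, except with probability $o(n^{-\kappa})$. The Cameron--Martin density is $1+o(1)$ on the event $\|B\|_n\le n^{3/4}$. Hence
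\[
\P(\Omega,\,F(n\one)\in J+b)\ge\P(\Omega,\,F(n\one)\in J)-o(n^{-\kappa}).
\]
It follows that every vague limit of the locally bounded measures $n^\kappa\P(\Omega,\,F(n\one)\in du)$ is translation invariant. Therefore
\[
n^\kappa\,\E\big[e^{-\mu F(n\one)};\,\Omega,\ z<F(n\one)\le y\big]=c_n\int_z^ye^{-\sqrt2u}\,du+o(1).
\]
Let $\P_{n,z}$ be the probability measure whose density is proportional to the integrand on the left. It remains to show that the laws of $B|_{[0,k]}$ under $\P_{n,z}$ and $\P_{n',z'}$ are close in total variation when $n$ and $n'$ are large. Their densities then converge in $L^1$ to a limit $H$ that does not depend on $z$.

\smallskip
\noindent\emph{Step 2: a Markov chain.} For each nonempty critical set $S$, define
\[
Y_s(S)=\max\{F(t):t\in\C_s,\ t_a=s\text{ for all }a\in S\}.
\]
Then $Y_s(A)=F(s\one)$ and $\max_SY_s(S)=\Gamma(s)$. Call the path \emph{alive} at time $s$ if $\oF(s)\le y$. Let $t\in\C$ have $\|t\|>s$, and put $S=\{a:t_a>s\}$. Maximizing \eqref{eq-split} over $t\wedge s$, with $(t-s)_+$ fixed, gives $Y_s(S)+F^{(s)}((t-s)_+)$. So $Y$, killed when the path ceases to be alive, is a Markov process. For the same reason, if $s\le n/6$, the conditional expectation of the integrand in Step 1 given $B|_{[0,s]}$ equals $\one_{\rm alive}\,\psi_s(Y_s)$ for a function $\psi_s$.

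On $\Omega$ we have $F^{(s)}\le y-Y_s(A)$ on $\C_{n/3-s}$. Splitting into thirds again,
\begin{equation}\label{eq-psiup}
\psi_s(Y)\le C\big(y+|Y(A)|\big)^{2\theta}n^{-\kappa}.
\end{equation}
Lemma \ref{lem-glue} with $h=\sqrt s$ gives, for $s\geq1$ and large $n$,
\begin{equation}\label{eq-psilow}
\psi_s(Y)\ge cs^\theta n^{-\kappa}\qquad\text{if }\max_SY(S)\le-\sqrt s\text{ and }|Y(A)|\le\tfrac12\sqrt n .
\end{equation}
The normalizing constant of $\P_{n,z}$ is at least $cn^{-\kappa}$.

Fix a large $K$. Call time $s$ \emph{good} if the path is alive, $\Gamma(s)\le-\sqrt s/K$ and $F(s\one)\ge-K\sqrt s$. For $s\ge y^2K^2$, the probability of being alive but not good is at most $Cs^{-\theta}/K$. For the condition on $\Gamma$ this is anti-concentration with $f_a=\sqrt s\,\chi_{[s/2,s]}$, and for the other condition it is \eqref{eq-moment}. By \eqref{eq-psiup}, \eqref{eq-moment} and the Cauchy--Schwarz inequality,
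\begin{equation}\label{eq-good}
\P_{n,z}(s\text{ is not good})\le CK^{-1/2},
\end{equation}
where $C$ does not depend on $K$.

\smallskip
\noindent\emph{Step 3: forgetting the past.} We claim that, from any good state at time $s$, the killed transition kernel to time $3s$ dominates $c_K\pi_s$. Here $\pi_s$ is a probability measure that does not depend on the starting state, and it is carried by states with $\max_SY(S)\le-\sqrt{3s}$ and $|Y(A)|\le C_K\sqrt s$.

Let $\delta=\sqrt s/(2K|A|)$ and $\zeta=F(2s\one)-F(s\one)$. On $[s,2s]$, write
\[
B^a(s+u)-B^a(s)=\tilde B^a(u)+\zeta\,\frac{w_au}{ds},
\]
where $\tilde B$ is independent of $\zeta$. We impose three conditions:
\begin{itemize}
\item $\|\tilde B\|_s\le\delta$;
\item $F(2s\one)\in[-(K+4)\sqrt s,\,-(K+3)\sqrt s]$;
\item $|B^a(2s+u)-B^a(2s)-(K+5)\,\omega_au/\sqrt s|\le\delta$ for all $a$ and all $u\le s$.
\end{itemize}
The first and third have probability at least $c_K$. The density of $F(2s\one)$ on its interval is at least $c_K/\sqrt s$. The second condition forces $\zeta<0$, so $\Gamma\le-\sqrt s/(2K)$ on $[s,2s]$. By Lemma \ref{lem-geom}(b), for $t\in\C_s$,
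\[
F^{(2s)}(t)\le-(K+5)\,\frac{\max t-\min t}{\sqrt s}+\frac{\sqrt s}{2K}.
\]
So the path is still alive at time $3s$.

Consider $t\in\C_{3s}$ with $\|t\|=3s$. If $\min t<2s$, then $F(t)\le-(K+5)\sqrt s<F(3s\one)$, so $t$ plays no role in $Y_{3s}$. If $\min t\ge2s$, then $F(t)=F(2s\one)+F^{(2s)}(t-2s\one)\le-\sqrt{3s}$. Thus $Y_{3s}$ is a function of $F(2s\one)$ and of the increments on $[2s,3s]$. Let $\pi_s$ be its law when $F(2s\one)$ is uniform on its interval and the increments are independent of it and conditioned on the third requirement. This proves the claim.

\smallskip
\noindent\emph{Step 4: coupling.} Let $s_i=3^is_0$ for $0\le i\le j$, where $s_0\geq\max(k,y^2K^2)$, and let $n$ be large compared with $s_j$. We apply Nummelin's splitting \cite{Num} to the minorization of Step 3. That is, we attach random marks to the indices $i<j$, only at good times, so that given a good past at time $s_i$,
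\[
\P\big(i\text{ is marked, alive at }s_{i+1},\ Y_{s_{i+1}}\in\cdot\,\big)=c_K\pi_{s_i}.
\]
Under $\P_{n,z}$ the marks have the following two properties.
\begin{itemize}
\item Given a good past at time $s_i$, the index $i$ is marked with probability $c_K\pi_{s_i}(\psi_{s_{i+1}})/\psi_{s_i}(Y_{s_i})$. By \eqref{eq-psiup} and \eqref{eq-psilow}, this is at least some $c'_K>0$.
\item Given that $i$ is marked, the path on $[0,s_i]$ is independent of all later states and marks. Its law is $\P(\,\cdot\mid s_i\text{ is good})$, which depends on neither $n$ nor $z$.
\end{itemize}
Take independent samples from $\P_{n,z}$ and $\P_{n',z'}$. By \eqref{eq-good} and Markov's inequality, they are simultaneously good at $j/2$ or more of the times $s_0,\dots,s_{j-1}$, except with probability $CK^{-1/2}$. By the first property, the probability that they have no common mark is at most
\[
CK^{-1/2}+\big(1-(c_K')^2\big)^{j/2}.
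\]
Conditionally on the last common mark being $i$, the second property shows that the two paths have the same law on $[0,s_i]$, and hence on $[0,k]$. So the last display bounds the total variation distance in Step 1. Letting $n,n'\to\infty$, then $j\to\infty$, and then $K\to\infty$ completes the proof. \qed

\end{document}
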